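\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,bm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Gs}{G_{\rm sc}}
\newcommand{\Fs}{F_{\rm sc}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Wt}{\operatorname{Wt}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

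\title[On compactifications of arbitrary Steinberg fibers]
{On compactifications of arbitrary Steinberg fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be any Steinberg fiber of a connected semisimple group $G$, in any
characteristic, and let $\bar F$ be its closure in an equivariant embedding
$X$ of $G$. We prove that $\bar F$ is normal if and only if certain explicit
monoids of weights are saturated, and that $\bar F$ is then Cohen-Macaulay.
The same monoids decide the Cohen-Macaulay property when $X$ is toroidal or
$\Q$-factorial. We also find all fibers whose closure is normal, respectively
Cohen-Macaulay, in every embedding.
\end{abstract}

\maketitle

\section{Introduction}

Fix a connected semisimple group $G$ over an algebraically closed field $k$ of
any characteristic. A Steinberg fiber $F$ of $G$ is obtained by prescribing
the conjugacy class of the semisimple part. Its closure $\bar F$ in the
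wonderful compactification was described as a set by He \cite{He} and by He
and Thomsen \cite{HT}. Two results deal with the singularities of $\bar F$ in
an arbitrary equivariant embedding $X$, both in positive characteristic.
Thomsen \cite{T} treated all fibers of a simply connected group, and Lynderup
and Thomsen \cite{LT} treated one fiber, the zero-fiber, of an arbitrary
group. In both cases $\bar F$ is normal and Cohen-Macaulay, and it is a local
complete intersection if $X$ is smooth.

Here we remove the restrictions on the group, the fiber and the
characteristic. The answer depends on $F$ only through the set $J$ of
fundamental characters which do not vanish on a lift of $F$ to the simply
connected cover. To $J$ and each $G\times G$-orbit $O$ in $X$ we attach a
monoid of weights $\Gamma_O$. We show that $\bar F$ is normal and
Cohen-Macaulay if and only if all the $\Gamma_O$ are saturated, and that the
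normalization of $\bar F$ is always Cohen-Macaulay. When $X$ is toroidal or
$\Q$-factorial, $\bar F$ is Cohen-Macaulay if and only if all the algebras
$k[\Gamma_O]$ are (Theorems \ref{normal} and \ref{CM}).

From this we obtain the exact range of each of the three conclusions of
\cite{LT} (Theorem \ref{all}). For example, in rank at least two, $\bar F$ is
normal in every embedding precisely when the fundamental weights indexed by
$J$ are characters of a maximal torus of $G$. The theorems of \cite{T} and
\cite{LT} are the two extreme cases of this condition. For a simple adjoint
group in characteristic zero, the closure of the unipotent variety turns out
to be Cohen-Macaulay in every embedding, while in the wonderful
compactification it is normal only in types $\mathsf A_1$, $\mathsf A_2$,
$\mathsf E_8$, $\mathsf F_4$ and $\mathsf G_2$. In positive characteristic it
can fail to be Cohen-Macaulay, and Theorem \ref{unipotent} lists all such
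cases.

One question is answered only in part. If $\bar F$ is not normal, and the
given embedding is neither toroidal nor $\Q$-factorial, our condition for the
Cohen-Macaulay property remains sufficient. It is then no longer necessary
(Example \ref{example}), and we do not have an exact criterion for such an
individual embedding.

An example in \cite{LT} shows that $\bar F$ and the boundary of $X$ need not
be simultaneously Frobenius split, so a different method is needed. We keep
from \cite{T} and \cite{LT} the idea of cutting out $\bar F$ by trace
sections. We combine it with the contraction of the coordinate ring of the
group to a ring of sections on a flag variety, in the manner of Popov and
Grosshans \cite{Gr}.

\section{Notation}

Let $\pi:\Gs\to G$ be the simply connected cover. Choose opposite Borel
subgroups $B$ and $B^-$ of $G$, with unipotent radicals $B_u$ and $B_u^-$, and
put $T=B\cap B^-$. The corresponding subgroups of $\Gs$ carry the index
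${\rm sc}$. The simple roots $\alpha_i$, simple reflections $s_i$ and
fundamental weights $\omega_i$ are indexed by a set $I$ of cardinality $l$,
numbered as in \cite{Bou}. We have
$$Q\subset\Lambda\subset P,$$
where $Q$ is the root lattice, $\Lambda=X^*(T)$ and $P$ is the weight lattice.
The set of dominant weights is $P^+$. The \emph{coordinates} of a weight
$\lambda$ are the integers $\lambda_i=\pr{\lambda}{\alpha_i^\vee}$. For
$A\subset I$ put $\rho_A=\sum_{i\in A}\omega_i$, and put $\rho=\rho_I$.

A coweight is an element of ${\rm Hom}(P,\Q)$. We write $\lambda\preceq\mu$ if
$\pr{\lambda}{v}\le\pr{\mu}{v}$ for all dominant coweights $v$, and
$\lambda\le\mu$ if moreover $\mu-\lambda\in Q$. Dominant weights are
$\succeq0$. For $\lambda\in P$, let $\Delta_\lambda$ be the rational function
on $\Gs$ given on the big cell $B_{\rm sc}^-B_{\rm sc}$ by
$\Delta_\lambda(u^-tu)=\lambda(t)$. It is regular when $\lambda$ is dominant.
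The character of the dual Weyl module of highest weight $\omega_i$ is denoted
by $\chi_i$, and $\chi^\mu=\prod_i\chi_i^{\mu_i}$ for $\mu\in P^+$.

\section{Steinberg fibers}

Throughout, $F=\pi(\Fs)$ is a Steinberg fiber of $G$, where $\Fs$ is given by
equations $\chi_i=a_i$, $i\in I$. By \cite[Thm.6.11, Thm.8.1]{St} these
equations define, as a scheme, a normal irreducible variety of codimension
$l$. The set
$$J=\{i\in I: a_i\ne0\}$$
depends only on $F$, because central elements multiply each $\chi_i$ by a
nonzero scalar. The zero-fiber of \cite{LT} is the case $J=\emptyset$. Put
$$P_J^+=\sum_{j\in J}\N\omega_j,\qquad
\Lambda_J=\Lambda+\sum_{j\in J}\Z\omega_j=\Lambda-P_J^+ .$$

Let $\cB$ be the set of those $\mu\in P_J^+$ which are minimal for $\preceq$
in $P_J^+\cap(\mu+\Lambda)$. Every element of $P_J^+$ lies above an element of
$\cB$ in its class modulo $\Lambda$. If $\mu,\mu'\in P_J^+$ and
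$\mu+\mu'\in\cB$, then the \emph{summand} $\mu$ also lies in $\cB$. In
particular an element of $\cB$ has no nonzero summand in $\Lambda$, so $\cB$
is finite. We will often consider the condition
\begin{equation}
\tag{$*$}
\text{each class in $\Lambda_J/\Lambda$ contains exactly one element of $\cB$.}
\end{equation}

\subsection{Leading terms}

Let $R=k[\Gs]$. For $f\in R$ expand
$$f(gth)=\sum_{\lambda\in P}f_\lambda(g,h)\,\lambda(t),\qquad
g,h\in\Gs,\ t\in T_{\rm sc}.$$
The set $\Wt(f)=\{\lambda:f_\lambda\neq0\}$ is the set of weights of the
module spanned by the right translates of $f$. For a dominant coweight $v$ put
$$\deg_vf=\max\{\pr{\lambda}{v}:\lambda\in\Wt(f)\}.$$
If $v$ is a cocharacter of $T_{\rm sc}$, this is the degree in $\tau$ of
$f(gv(\tau)h)$ for general $g,h$. Hence $-\deg_v$ extends to a
$\Gs\times\Gs$-invariant valuation of $k(\Gs)$, and
$\deg_v\Delta_\lambda=\pr{\lambda}{v}$.

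Call $\Pi\subset P$ a \emph{lower set} if $\Pi-\alpha_i\subset\Pi$ for all
$i$, and then put $R(\Pi)=\{f:\Wt(f)\subset\Pi\}$. For example
$R(\Lambda)=k[G]$. We have $R(\Pi)R(\Pi')\subset R(\Pi+\Pi')$. We write
$R_{\le\lambda}$ for $R(\{\mu:\mu\le\lambda\})$.

Let $Y=\Gs/B_{\rm sc}\times B^-_{\rm sc}\backslash\Gs$. Let $\cO_Y(\lambda)$
be the sheaf of functions $\phi$ satisfying
$\phi(gb,b'h)=\lambda(b)\lambda(b')\phi(g,h)$, and put
$$E_\lambda={\rm H}^0(Y,\cO_Y(\lambda)),\qquad E=\bigoplus_\lambda E_\lambda.$$
The line bundle $\cO_Y(\lambda)$ is globally generated if $\lambda$ is
dominant, and has no sections otherwise. Moreover $\omega_Y=\cO_Y(-2\rho)$.
By Kempf's theorem and the vanishing of all cohomology when a coordinate
equals $-1$ (\cite[II.4.5, II.5.4]{Ja}),
\begin{equation}
\label{kempf}
{\rm H}^r(Y,\cO_Y(\lambda))=0\quad\text{if $r>0$ and $\lambda+\rho\in P^+$.}
\end{equation}

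For $f\in R_{\le\lambda}$ the function $f_\lambda$ lies in $E_\lambda$. We
call it the \emph{leading term} of $f$. Leading terms are multiplicative. The
good filtration of $R$ due to Donkin and Koppinen (\cite{D1},
\cite[II.4.20, II.A]{Ja}) gives
$\dim R(\Pi)=\sum_{\lambda\in\Pi}\dim E_\lambda$ whenever $\Pi\cap P^+$ is
finite. It follows that $R_{\le\lambda}\to E_\lambda$ is surjective, and that
for every lower set $\Pi$ the space $R(\Pi)$ is the direct sum of arbitrarily
chosen lifts of the $E_\lambda$, $\lambda\in\Pi\cap P^+$. In particular, for
regular dominant $v$ the graded ring of $R$ with respect to $\deg_v$ is $E$.

Let $t_i\in E_{\omega_i}$ be the leading term of $\chi_i$. Let $Y_0\subset Y$
be the zero scheme of the $t_i$, and put $\bar E=E/(t_i:i\in I)$.

\begin{lemma}
\label{koszul}
The scheme $Y_0$ is nonempty and reduced. The Koszul complex of the $t_i$ on
$E$ is exact in positive degrees, and
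$\bar E=\bigoplus_{\lambda\in P^+}{\rm H}^0(Y_0,\cO_Y(\lambda))$. In
particular $\bar E$ is reduced.
\end{lemma}

\begin{proof}
We have $t_i(g,h)=\Delta_{\omega_i}(hg)$. So the inverse image of $Y_0$ in
$\Gs\times\Gs$ is also the inverse image, under a smooth surjection, of the
scheme theoretic intersection of the Schubert divisors
$\overline{B^-s_iB}/B$. Intersections of Schubert varieties are reduced by a
theorem of Ramanathan (see \cite[Ch.2]{BK}). The present one is the union of
the cells $B^-wB/B$ such that $w$ involves every $s_i$, so it has codimension
$l$. Thus $Y_0$ is reduced and the Koszul complex of the $t_i$ on $Y$ resolves
$\cO_{Y_0}$.

Twist this resolution by a dominant $\lambda$. Its terms are sums of sheaves
$\cO_Y(\lambda-\rho_A)$, so by \eqref{kempf} it stays exact on global
sections. In a nondominant degree the Koszul complex on $E$ is zero.
\end{proof}

\subsection{Separation of variables}

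For each $\nu\in P^+$ choose a subspace $\cH_\nu\subset R_{\le\nu}$ which maps
isomorphically onto $\bar E_\nu$. Part (1) below is a filtered form of the
freeness theorem of Richardson \cite{Ri} and Donkin \cite{D2}. Closely related
freeness results for the Vinberg monoid are due to Xiao and Zhu \cite{XZ}.

\begin{prop}
\label{basis}
Let $\Pi$ be a lower set.
\begin{enumerate}
\item $R(\Pi)$ is the direct sum of the spaces $\chi^\mu\cH_\nu$ with
$\mu,\nu\in P^+$ and $\mu+\nu\in\Pi$.
\item Restriction identifies $\bigoplus_\nu\cH_\nu$ with $k[\Fs]$. The image
of $R(\Pi)$ in $k[\Fs]$ is the sum of the $\cH_\nu$ with
$\nu\in P^+\cap(\Pi-P_J^+)$.
\item $k[F]$ is the sum of the $\cH_\nu$ with $\nu\in P^+\cap\Lambda_J$, and
$F$ is normal.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{koszul} the ring $E$ is free over the polynomial ring in the
$t_i$, on any homogeneous lift of a basis of $\bar E$. So
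$\bigoplus_{\mu+\nu=\lambda}\chi^\mu\cH_\nu$ is a lift of $E_\lambda$, which
gives (1). The restriction of $\chi^\mu$ to $\Fs$ is a constant, and it is
nonzero exactly when $\mu\in P_J^+$. This gives (2). Taking $\Pi=\Lambda$ we
get the description of $k[F]$.

Finally, the grading of $R$ by $P/\Lambda_J$ defined by the center descends to
$k[\Fs]$, as the $\chi_i-a_i$ are homogeneous. Thus $k[F]$ is the part of
degree zero of a normal domain, and is normal.
\end{proof}

For the geometry of $F$ itself when $G$ is not simply connected, see also
Cotner \cite{C}. Notice the following consequence of (1).
\begin{equation}
\label{top}
\parbox{0.82\textwidth}{If the leading term of $f\in R_{\le\lambda}$ is
nonzero on $Y_0$, then the restriction of $f$ to $\Fs$ has a nonzero component
in $\cH_\lambda$.}
\end{equation}

For $f\in k[\Fs]$ and a dominant coweight $v$, let $d_v(f)$ be the maximum of
$\pr{\nu}{v}$ over the $\nu$ such that $f$ has a nonzero component in
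$\cH_\nu$. By (2), $d_v(f)$ is the least value of $\deg_v$ on a lift of $f$ to
$R$.

\begin{lemma}
\label{degree}
We have $d_v(ff')\le d_v(f)+d_v(f')$ and $d_v(f^n)=n\,d_v(f)$ for $n\ge1$.
\end{lemma}

\begin{proof}
The inequality follows by lifting. Let $v$ be regular. The surjection from $E$
to the graded ring of $k[\Fs]$ kills the $t_i$, and by Proposition
\ref{basis}(2) it identifies this graded ring with $\bar E$. As $\bar E$ is
reduced, the equality holds for regular $v$. Both sides are continuous in $v$.
\end{proof}

\section{Equivariant embeddings}

From now on $X$ is an equivariant embedding of $G$, that is, a normal
$G\times G$-variety having $G$ as its dense orbit. An orbit will mean a
$G\times G$-orbit. Let $D_i$ be the closure of $B^-s_iB$ in $X$.

\subsection{Colored cones}

We use the following standard facts, valid in all characteristics. See
\cite{Kn}, \cite{Rit1}, \cite{Tim} and \cite[Ch.6]{BK}.

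\begin{itemize}
\item[(E1)] Each orbit $O$ contains $\lim_{\tau\to\infty}v(\tau)$ for some
dominant cocharacter $v$. Hence a function which is defined and zero at the
generic point of $O$ has $\deg_v<0$. This follows from the Cartan
decomposition and does not need normality of $X$.

\item[(E2)] $X\setminus G$ is a union of prime divisors $X_v$, indexed by
primitive dominant elements $v\in X_*(T)$, and the order of vanishing along
$X_v$ is $-\deg_v$. For $\lambda\in\Lambda$,
$${\rm div}\,\Delta_\lambda=\sum_i\lambda_iD_i-\sum_v\pr{\lambda}{v}X_v .$$

\item[(E3)] For an orbit $O$ put
$$\cV_O=\{v:O\subset X_v\},\qquad K_O=\{i:O\subset D_i\}.$$
The complement $U_O$ of those $X_v$ and $D_i$ which do not contain $O$ is
affine. Its translates cover an open subset $X_O$ in which $O$ is the only
closed orbit. If $D_i$ is $\Q$-Cartier, a positive multiple of it is the
divisor of some $\Delta_\lambda$ on $U_O$.

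\item[(E4)] The cone $\cC_O$ generated by the $\alpha_i^\vee$, $i\in K_O$, and
the $-v$, $v\in\cV_O$, is strictly convex. These generators span distinct
extremal rays, and the relative interior of $\cC_O$ contains an antidominant
coweight. All data with these properties arise from an embedding $X_O$. The
orbits of $X_O$ correspond to the faces of $\cC_O$ with an antidominant
coweight in their relative interior, and subdivisions give proper birational
morphisms. The codimension of $O$ is $\dim\cC_O$ plus the number of roots in
the span of the $\alpha_i$, $i\in K_O$.

\item[(E5)] $X$ is toroidal if and only if all $K_O$ are empty. In that case
$U_O\simeq B_u^-\times\Spec k[\Sigma_O]\times B_u$, where $\Sigma_O$ is
defined below and $\lambda\in\Sigma_O$ corresponds to $\Delta_\lambda$.

\item[(E6)] $X$ is Cohen-Macaulay \cite{Rit2}, and
$-2\sum_iD_i-\sum_vX_v$ is a canonical divisor \cite[Prop.6.2.6]{BK}.
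\end{itemize}

To construct embeddings we will use a simple remark on lattices.

\begin{lemma}
\label{lattice}
Let $e_1,\dots,e_r$, with $0\le r\le l-2$, be part of a basis of a lattice of
coweights of rank $l$. Then there are $w$, with all $\pr{\alpha_i}{w}$
arbitrarily large, such that $e_1,\dots,e_r,w$ is part of a basis.
\end{lemma}

\begin{proof}
Take a regular dominant lattice point $w'$ and complete the basis so that $w'$
lies in the span of $e_1,\dots,e_{r+1}$. Put $w=nw'+e_{r+2}$ with $n$ large.
\end{proof}

\subsection{The monoid of an orbit}

For an orbit $O$ define
\begin{align*}
\Sigma_O&=\{\lambda\in\Lambda:\pr{\lambda}{v}\le0\text{ for }v\in\cV_O\},
\qquad S_O=\Sigma_O-P_J^+,\\
\Gamma_O&=\{\nu\in S_O:\nu_i\ge0\text{ for }i\in K_O\},\\
\bar\Gamma_O&=\{\nu\in\Lambda_J:\pr{\nu}{v}\le0\text{ for }v\in\cV_O,\
\nu_i\ge0\text{ for }i\in K_O\}.
\end{align*}
Both $\Sigma_O$ and $S_O$ are lower sets. As
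$\bar\Gamma_O\cap\Lambda\subset\Gamma_O\subset\bar\Gamma_O$, the monoid
$\Gamma_O$ is finitely generated.

When $O$ is fixed we omit it from the notation. We then fix a dominant
$\theta\in Q$ such that $\theta_i=0$ exactly for $i\in K$, and put
$$\hat\Gamma=\{(\lambda,n)\in P^+\times\N:\lambda-n\theta\in S\}.$$
This monoid is finitely generated for the same reason. Inverting the element
$(\theta,1)$ turns it into $\Gamma\oplus\Z(\theta,1)$.

\begin{lemma}
\label{wall}
The monoid $\Gamma$ generates the group $\Lambda_J$, so $\bar\Gamma$ is its
saturation. For each $i\in K$ there is $\eta\in\Gamma$ with
$\Gamma+\Z\eta=\{\nu\in\Lambda_J:\nu_i\ge0\}$.
\end{lemma}

\begin{proof}
Let $v\in\cV$. If $\pr{\theta}{v}=0$, then
$v=\sum_i\pr{\omega_i}{v}\alpha_i^\vee$ lies in $\cC$, against strict
convexity. So $\pr{\theta}{v}>0$. For $A\subset K$ put
$\eta=|P/Q|\rho_{A}-n\theta$, with $n$ so large that $\pr{\eta}{v}<0$ for all
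$v\in\cV$. For every $\nu\in\Lambda_J$ we have $\nu+m\eta\in S$ when $m$ is
large. Hence $\Gamma+\Z\eta$ consists of the $\nu\in\Lambda_J$ with
$\nu_i\ge0$ for $i\in K\setminus A$. Now take $A=K$ and $A=K\setminus\{i\}$.
\end{proof}

\subsection{Divisorial sheaves}

For $\mu\in P$ consider the subsheaf
$$\cL_\mu=\Delta_\mu\cdot\cO_X\Big(\sum_i\mu_iD_i\Big)$$
of the constant sheaf $k(\Gs)$. The divisor of $\Delta_{\omega_i}$ on $\Gs$ is
$\pi^*D_i$. So the sections of $\cL_\mu$ over an open set $V$ are the regular
functions $f$ on $\pi^{-1}(V\cap G)$ which transform by $\mu$ under the group
scheme $\ker\pi$ and satisfy $\deg_vf\le\pr{\mu}{v}$ whenever $X_v$ meets $V$.
In particular $\cL_\mu$ is $\Gs\times\Gs$-equivariant,
$\cL_\mu\cL_{\mu'}\subset\cL_{\mu+\mu'}$, and $\chi_i$ is a global section of
$\cL_{\omega_i}$. If $\mu'\preceq\mu$ and $\mu-\mu'\in\Lambda$, then
$\cL_{-\mu}\subset\cL_{-\mu'}$, and this inclusion vanishes to order
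$\pr{\mu-\mu'}{v}$ along $X_v$.

Suppose that $X=X_O$. For $i\notin K$ the sheaf $\cL_{\omega_i}$ is invertible
on $U_O$, hence everywhere by equivariance. So $\cL_\theta$ is invertible, and
its section $\Delta_\theta$ is nonzero exactly on $U_O$. For a translate
$\delta\in R_{\le\theta}$ of $\Delta_\theta$, let $U_\delta$ be the
corresponding translate of $U_O$. Since
${\rm H}^0(X,\cL_\mu)=R(\mu+\Sigma)$, we get
\begin{equation}
\label{chart}
\cL_\mu(U_\delta)=\bigcup_{n\ge0}\delta^{-n}R(\mu+n\theta+\Sigma).
\end{equation}
As $Y$ is homogeneous, the leading terms of the $\delta$ have no common zero.

\section{Normality of $\bar F$}

Let $\bar F$ denote the closure of $F$ in $X$, with its reduced structure. If
$X=X_O$, then by Proposition \ref{basis} the image of
$\bigoplus_nR(n\theta+\Sigma)z^n$ in the polynomial ring $k[F][z]$ is
$$\cR=\bigoplus_{(\nu,n)\in\hat\Gamma}\cH_\nu z^n .$$
By \eqref{chart}, $k[\bar F\cap U_\delta]$ is the part of degree zero of
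$\cR[(\delta z)^{-1}]$.

\begin{thm}
\label{normal}
Let $X$ be any equivariant embedding of $G$. Then $\bar F$ is normal if and
only if $\Gamma_O=\bar\Gamma_O$ for every orbit $O$. It suffices to consider
the closed orbits.
\end{thm}

\begin{proof}
We show for $X=X_O$ that $\bar F$ is normal if and only if
$\Gamma=\bar\Gamma$.

If $\Gamma=\bar\Gamma$, the part of degree $n$ of $\cR$ consists of the $fz^n$
with $f\in k[F]$ and $d_v(f)\le n\pr{\theta}{v}$ for all $v\in\cV$. Suppose
that a nonzero $fz^n\in k[F][z]$ satisfies a monic equation of degree $m$ over
$\cR$, which we may take homogeneous. By Lemma \ref{degree}, for each
$v\in\cV$ there is $r\ge1$ with
$$m\,d_v(f)\le rn\pr{\theta}{v}+(m-r)d_v(f).$$
Thus $fz^n\in\cR$. The integral closure of $\cR$ in the normal domain
$k[F][z]$ is graded, so it equals $\cR$. Hence $\cR$ is normal, and so are the
rings $k[\bar F\cap U_\delta]$.

Conversely let $\nu\in\bar\Gamma\setminus\Gamma$, so that $\nu\notin S$.
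Choose $n\ge0$ with $\nu+n\theta$ dominant, and a point $y\in Y_0$. Choose
$f\in R_{\le\nu+n\theta}$ and $\delta$ whose leading terms do not vanish at
$y$. Then $f/\delta^n$ restricts to a rational function on $F$. By
\eqref{top}, for every $m\geq 0$ the restriction of $\delta^mf$ has a nonzero
component in $\cH_{\nu+(n+m)\theta}$, so $\delta^mfz^{n+m}\notin\cR$. Hence
$f/\delta^n$ is not regular on $\bar F\cap U_\delta$. For $e=|P/Q|$, however,
$e\nu\in\Sigma$ and so $f^e\in R(en\theta+\Sigma)$. Thus $(f/\delta^n)^e$ is
regular there, and $\bar F$ is not normal.
\end{proof}

\begin{lemma}
\label{meets}
The variety $\bar F$ meets every orbit of $X$.
\end{lemma}

\begin{proof}
Let $X=X_O$ and suppose $\bar F\cap O=\emptyset$. Choose $\delta$ with leading
term nonzero on $Y_0$. Some regular function $f/\delta^n$ on $U_\delta$ is $1$
on $\bar F$ and $0$ on $O$. For $v$ as in (E1) we get
$d_v(\delta^n)\le\deg_vf<n\pr{\theta}{v}$. This contradicts \eqref{top}.
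\end{proof}

\section{A resolution of the structure sheaf}

Although $\bar F$ is stable only under conjugation, its structure sheaf has a
resolution whose terms are $\Gs\times\Gs$-equivariant. For $A\subset I$ put
$$\cK_A=\sum_{\mu\in P_J^+}\cL_{-\mu-\rho_A}=\sum_{\mu\in\cB}\cL_{-\mu-\rho_A}.$$
The last sum is direct if $(*)$ holds. The sheaf $\cK_\emptyset$ is a finite
$\cO_X$-algebra, and the $\cK_A$ are coherent modules over it. Let
$$X_J=\Spec_X\cK_\emptyset .$$
This is a variety whose dense orbit is the group $G_J$ with character lattice
$\Lambda_J$. It need not be normal. A similar nonnormal cover of the wonderful
compactification is used in \cite[\S5]{HT}. The algebra $\cK_\emptyset$ is
graded by $\Lambda_J/\Lambda$ with $\cO_X$ in degree zero. So $X$ is the
quotient of $X_J$ by a finite central subgroup scheme of $G_J$, and the orbits
of $X_J$ correspond bijectively to those of $X$.

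For $i\in A$, multiplication by $\chi_i$ maps $\cK_A$ to
$\cK_{A\setminus\{i\}}$. So does multiplication by $a_i$, because $a_i\ne0$
implies $\omega_i\in P_J^+$. The functions $\chi_i-a_i$ therefore define a
complex of Koszul type.

\begin{prop}
\label{resolution}
The complex
$$0\to\cK_I\to\dots\to\bigoplus_{|A|=r}\cK_A\to\dots\to\cK_\emptyset\to
\cO_{\bar F}\to0,$$
whose augmentation is restriction to $\Fs$, is exact. In particular $\bar F$
is a closed subscheme of $X_J$.
\end{prop}

\begin{proof}
We may assume $X=X_O$. Put
$$M_A=\bigoplus_{n\ge0}R(n\theta-\rho_A+S)z^n,\qquad M=M_\emptyset .$$
By \eqref{chart} and Proposition \ref{basis}(1), $\cK_A(U_\delta)$ is the part
of degree zero of $M_A[(\delta z)^{-1}]$. It therefore suffices to show that
the complex formed by the $M_A$ resolves $\cR$.

Fix a regular dominant cocharacter $v_0$ of $T_{\rm sc}$ and filter $M_A$ by
$\deg_{v_0}+\pr{\rho_A}{v_0}$. These filtrations are exhaustive and bounded
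below, and
\begin{equation}
\label{grM}
\gr M_A=\bigoplus_{(\lambda,n)\in\hat\Gamma}E_{\lambda-\rho_A}z^n .
\end{equation}
The graded complex is a direct sum of homogeneous parts of the Koszul complex
of Lemma \ref{koszul}. So our complex is exact in positive degrees, and its
homology in degree zero is spanned by the $\cH_\nu z^n$ with
$(\nu,n)\in\hat\Gamma$. By Proposition \ref{basis}(2) this homology maps
isomorphically onto $\cR$.
\end{proof}

\begin{cor}
\label{cartier}
Let $\mathcal P$ be one of the properties Cohen-Macaulay, Gorenstein, local
complete intersection.
\begin{enumerate}
\item If all $D_i$ are Cartier, then $\bar F$ has $\mathcal P$ if and only if
$X_J$ has $\mathcal P$.
\item If $X=X_O$ is toroidal, then $\bar F$ has $\mathcal P$ if and only if
$k[\Gamma_O]$ has $\mathcal P$.
\end{enumerate}
\end{cor}

\begin{proof}
In (1) the $\cL_\mu$ are invertible and
$\cK_A=\cK_\emptyset\otimes\cL_{-\rho_A}$. The resolution is then the ordinary
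Koszul complex of $l$ sections of line bundles on $X_J$. So $\bar F$ is
locally cut out of $X_J$ by a regular sequence, and at a point of $\bar F$ the
property $\mathcal P$ is equivalent for the two varieties. The locus where
$X_J$ has $\mathcal P$ is a union of orbits, so Lemma \ref{meets} gives (1).

In (2) the sheaf $\cL_{-\mu}$ is generated on $U_O$ by $\Delta_{-\mu}$. Thus
all $D_i$ are Cartier, and by (E5) the inverse image of $U_O$ in $X_J$ is
$B_u^-\times\Spec k[\Gamma_O]\times B_u$. Its translates cover $X_J$.
\end{proof}

\section{The Cohen-Macaulay property}

The duality argument in the next proof is the one behind Kempf's criterion,
which is also used in \cite{LT}. We apply it to a degeneration of $X_J$.

\begin{prop}
\label{sufficient}
If $X=X_O$ and $k[\Gamma_O]$ is Cohen-Macaulay, then $\bar F$ is
Cohen-Macaulay.
\end{prop}

\begin{proof}
We prove that each $\cK_A$ is a Cohen-Macaulay sheaf on $X_J$. Its depth at
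closed points is then $\dim G$. By Proposition \ref{resolution} the depth of
$\cO_{\bar F}$ at closed points is at least $\dim G-l=\dim\bar F$, as
required. Keep the notation of the proof of that proposition.

\emph{Step 1.} Let
$$Z=\Spec_Y\bigoplus_{(\lambda,n)\in\hat\Gamma}\cO_Y(\lambda)z^n.$$
This is a locally trivial bundle over $Y$ with fiber $\Spec k[\hat\Gamma]$.
The $\cO_Y(\lambda)$ are globally generated and $\hat\Gamma$ is finitely
generated, so $Z$ is closed in the product of $Y$ with an affine space. Hence
$\gr M={\rm H}^0(Z,\cO_Z)$ is finitely generated and $q:Z\to\Spec\gr M$ is
proper. Let $\cM$ be the pull back of $\cO_Y(-\rho_A)$ to $Z$. By
\eqref{kempf} and \eqref{grM}, ${\rm R}q_*\cM$ is the coherent sheaf defined
by $\gr M_A$.

Let $V\subset\Spec\gr M$ be the open set where the elements of $E_\theta z$ do
not all vanish. Then $Z^\circ=q^{-1}(V)$ is obtained by inverting $(\theta,1)$
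in the fibers. It is a bundle with fiber $\Spec k[\Gamma]\times\mathbb G_m$,
and so it is Cohen-Macaulay.

\emph{Step 2.} Let $\Omega$ be the canonical module of
$k[\Gamma\oplus\Z(\theta,1)]$, graded so that the invariant volume form of the
torus has degree zero. It is torsion free, so it embeds in each of the
localizations of Lemma \ref{wall}. These are products of an affine line and a
torus, and we conclude that every degree $(\lambda,n)$ of $\Omega$ satisfies
$\lambda_i\ge1$ for $i\in K$. Let $\Omega'\subset\Omega$ be the
$k[\hat\Gamma]$-submodule spanned by the degrees with $\lambda_i\ge1$ for all
$i\in I$. As $\theta_i>0$ for $i\notin K$, inverting $(\theta,1)$ in $\Omega'$
gives back $\Omega$. Therefore
$$\bigoplus_{\lambda,n}\cO_Y(\lambda-2\rho+\rho_A)\otimes\Omega'_{\lambda,n}$$
defines a quasi-coherent sheaf on $Z$ which extends
$\omega_{Z^\circ}\otimes\cM^{-1}$. By \eqref{kempf} it has no higher
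cohomology, and so no higher direct images under $q$. Over $V$, Grothendieck
duality gives
$${\rm R}\mathcal Hom({\rm R}q_*\cM,\omega_V^\bullet)\simeq
{\rm R}q_*(\omega_{Z^\circ}\otimes\cM^{-1})[\dim Z].$$
The right side is concentrated in one degree. Hence $\gr M_A$ is
Cohen-Macaulay on $V$.

\emph{Step 3.} Let $\mathfrak a\subset M$ be the radical ideal of the locus
where $M_A$ is not Cohen-Macaulay. It is homogeneous in $z$. The Rees algebra
of the filtered ring $M$ is finitely generated, and the Rees module of $M_A$
is finite over it. The Rees parameter $\tau$ is a nonzero divisor on this
module, with quotient $\gr M_A$. So the Rees module is Cohen-Macaulay along
$V$. The locus where it is not Cohen-Macaulay is closed and contains
$\Spec(M/\mathfrak a)\times\mathbb G_m$, whose closure meets $\tau=0$ in the
zero set of $\gr\mathfrak a$. This zero set therefore misses $V$.

Hence $\gr\mathfrak a$ contains a power of a nonzero element of $E_\theta z$.
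We obtain $fz^n\in\mathfrak a$ with $n\theta\in\Wt(f)$, so that
$\deg_v(f/\Delta_\theta^n)\ge0$ for every dominant $v$. Suppose that $\cK_A$
is not Cohen-Macaulay. By equivariance it fails to be so along an orbit of
$X_J$. This orbit meets the inverse image of $U_O$, on which
$f/\Delta_\theta^n$ is regular. Since
$$M_A[(\Delta_\theta z)^{-1}]=\cK_A(U_O)[(\Delta_\theta z)^{\pm1}],$$
the function $f/\Delta_\theta^n$ vanishes on the orbit. This contradicts (E1),
applied to $G_J\subset X_J$.
\end{proof}

\begin{lemma}
\label{colors}
Suppose that there are $m>0$ and $u_i\in\Lambda$, $i\in K_O$, such that $u_i$
takes the value $m$ on $\alpha_i^\vee$ and vanishes on the other generators of
$\cC_O$. Then $k[\Gamma_O]$ is Cohen-Macaulay if and only if $k[S_O]$ is. The
hypothesis holds if all $D_i$ are $\Q$-Cartier, and also if $l\le2$.
\end{lemma}

\begin{proof}
The $u_i$ are units of $S$. Let $S_0$ (resp. $S_1$) be the set of $\nu\in S$
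with $\nu_i=0$ (resp. $0\le\nu_i<m$) for all $i\in K$. Then
$$\Gamma=S_1\oplus\bigoplus_i\N u_i,\qquad S=S_1\oplus\bigoplus_i\Z u_i.$$
As $m\Gamma\subset S_0\oplus\bigoplus_i\N u_i$, the span $k[S_1]$ is a finite
module over the finitely generated algebra $k[S_0]$. Each of $k[\Gamma]$ and
$k[S]$ is Cohen-Macaulay exactly when this module is. The last assertion
follows from (E2) and (E3) in the first case. In the second case the
generators of $\cC_O$ are linearly independent by (E4).
\end{proof}

Together with Theorem \ref{normal}, the following is our main result.

\begin{thm}
\label{CM}
Let $X$ be any equivariant embedding of $G$.
\begin{enumerate}
\item $\bar F$ is normal and Cohen-Macaulay if and only if
$\Gamma_O=\bar\Gamma_O$ for every orbit $O$.
\item The normalization of $\bar F$ is Cohen-Macaulay.
\item If all $k[\Gamma_O]$ are Cohen-Macaulay, so is $\bar F$. The converse
holds if all $D_i$ are $\Q$-Cartier, in particular if $X$ is toroidal or
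$\Q$-factorial.
\end{enumerate}
\end{thm}

\begin{proof}
By Hochster's theorem \cite[Thm.6.3.5]{BH} the algebra of a finitely generated
saturated monoid is Cohen-Macaulay. So (1) follows from Theorem \ref{normal}
and Proposition \ref{sufficient}.

The normalization of $X_J$ is an equivariant embedding of $G_J$, finite over
$X$. By Proposition \ref{basis}(3) the image of $\Fs$ in $G_J$ maps
isomorphically onto $F$. For the group $G_J$ we have $S_O=\Sigma_O$ and
$\Gamma_O=\bar\Gamma_O$ for all $O$. By (1) the closure of this image is
normal and Cohen-Macaulay, which proves (2).

It remains to prove the converse in (3). Let $O$ be an orbit and take $u_i$ as
in Lemma \ref{colors}. The weight $\sum_iu_i$ cuts out the face of $\cC_O$
generated by $-\cV_O$. By (E4) this face belongs to an orbit $O'$ with
$K_{O'}=\emptyset$ and $\cV_{O'}=\cV_O$, so that $\Gamma_{O'}=S_O$. If
$\bar F$ is Cohen-Macaulay, then so is $k[S_O]$ by Corollary \ref{cartier}(2).
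Now apply Lemma \ref{colors}.
\end{proof}

\begin{example}
\label{example}
The converse in (3) fails for general $X$. Let $G={\rm SL}_6/\mu_3$ and
$J=\{1\}$, so that $\cB=\{0,\omega_1,2\omega_1\}$. By Lemma \ref{lattice}
choose $v$ such that $\alpha_1^\vee,\alpha_2^\vee,v$ is part of a basis of
$X_*(T)$, and such that $v$ and $v'=v+\alpha_1^\vee-\alpha_2^\vee$ are regular
dominant. Let $X=X_O$ be given by $K=\{1,2\}$ and $\cV=\{v,v'\}$. Then
$\Spec k[\bar\Gamma\cap\Lambda]$ is the product of a torus and the cone over
$\mathbb P^1\times\mathbb P^1$. The algebra $k[\Gamma]$ is the sum of the
ideals $\{\lambda_1\ge r\}$, shifted by $-r\omega_1$, for $r=0,1,2$. These are
the modules of twisted sections of $\cO(-r,0)$. The first two are
Cohen-Macaulay. The third is not: apart from the torus factor, it has a
one-dimensional second local cohomology group, whose weight in $k[\Gamma]$ has
coordinates $(\nu_1,\nu_2)=(-1,0)$.

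So the dualizing complex of $k[\Gamma]$ has one extra cohomology module, with
weights $(\lambda_1,\lambda_2)=(1,0)$. In Step 2 above this contributes, after
twisting by $\cM^{-1}$, a sheaf on $Z^\circ$ whose direct image on $Y$ is a
sum of line bundles with first two coordinates in $\{-1,0\}\times\{-2,-1\}$.
Such a bundle has no cohomology at all. Indeed, either a coordinate is $-1$,
or it comes from a bundle of degree $-2$ along a fibration by projective
planes. Hence ${\rm R}q_*$ kills the extra sheaf, the rest of the proof is
unchanged, and $\bar F$ is Cohen-Macaulay.
\end{example}

\section{Geometric properties of $\bar F$ in all embeddings}

We now fix $F$ and let $X$ vary. The following construction supplies the
embeddings needed for part (3) of Theorem \ref{all}.

\begin{lemma}
\label{flip}
Assume that $l\ge3$, that $(*)$ holds, and that $2\omega_j\in\cB$ for some
$j$. Then there is an embedding in which $\bar F$ is not Cohen-Macaulay.
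\end{lemma}

\begin{proof}
As $2\omega_j\notin Q$, the index $j$ lies in a simply laced component of rank
at least two. So $\alpha_j^\vee$ is primitive in $X_*(T)$. By Lemma
\ref{lattice} there is a part $\alpha_j^\vee,w,e$ of a basis with $w$ regular
dominant. For large $n$ the cocharacters
$$v_1=nw+e,\qquad v_2=(n+1)w+e,\qquad v_3=v_1+v_2+\alpha_j^\vee$$
are regular dominant, and $\alpha_j^\vee,v_1,v_2$ is part of a basis. Let
$X=X_O$ be given by $K=\{j\}$ and $\cV=\{v_1,v_2,v_3\}$. Then $\cC$ is a cone
over a square. Subdividing along the diagonal spanned by $\alpha_j^\vee$ and
$-v_3$ gives a proper morphism $\varphi:X'\to X$, which is an isomorphism
outside $O$. By (E4), $O$ has codimension $5$ and $\varphi^{-1}(O)$ has
codimension $4$. So the fibers over $O$ are curves. Since $X$ and $X'$ are
Cohen-Macaulay, removing these two sets does not change the first cohomology
of the structure sheaf on any open subset. Hence
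${\rm R}^1\varphi_*\cO_{X'}=0$.

Both maximal cones of $X'$ are generated by part of a basis. Thus on $X'$ the
$D_i$ and the boundary divisors $X_1,X_2,X_3$ are Cartier. The $D_i$ with
$i\ne j$ are pulled back from Cartier divisors on $X$. Write $\equiv$ for
linear equivalence modulo such pull backs. By (E2) and (E6),
$$D_j\equiv X_3\equiv-X_1\equiv-X_2,\qquad K_{X'}\equiv-D_j .$$
As $X_1$ and $X_2$ are disjoint, $-D_j$ is $\varphi$-generated. So for
dominant $\mu$ the sheaf $\cL'_{-\mu}$ on $X'$ has no higher direct images.
Its direct image is $\cL_{-\mu}$, because $\varphi$ is an isomorphism in
codimension one. By $(*)$ and Proposition \ref{resolution}, the closure
$\bar F'$ of $F$ in $X'$ has a resolution of length $l$ by sums of these line
bundles. Hence $\bar F'$ is Cohen-Macaulay and
${\rm R}\varphi_*\cO_{\bar F'}=\cO_{\bar F}$. By duality, it now suffices to
show that ${\rm R}^1\varphi_*\omega_{\bar F'}\ne0$.

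Lemma \ref{meets}, applied to the zero-fiber, gives $x\in O$ at which the
sections $\chi_i$ of $\cL_{\omega_i}$ vanish for all $i\ne j$. The fiber over
$x$ is connected and meets $X_1$ and $X_2$. So it contains an integral curve
$C$ with $X_1\cdot C>0$. Then $D_j\cdot C<0$ and $C\subset X_3$. In particular
$\chi_j$ also vanishes on $C$.

Choose $\mu\in\cB$ with $\mu_j\ge2$ and with maximal sum of coordinates. For
$i\in J$ we have $\mu+\omega_i\notin\cB$, so this weight lies strictly above
the element $\mu'\in\cB$ of its class. The inclusion
$\cL'_{-\mu-\omega_i}\subset\cL'_{-\mu'}$ therefore vanishes along $X_3$. Thus
both parts of the differential, the one given by the $\chi_i$ and the one
given by the $a_i$, vanish along $C$ on the summand $\cL'_{-\mu-\rho}$ of
$\cK'_I$. Dualizing the resolution, we obtain a surjection
$$\omega_{\bar F'}\to(\cL'_{\mu+\rho}\otimes\omega_{X'})|_C .$$
The target has degree $\mu_j\,D_j\cdot C\le-2$, so its ${\rm H}^1$ is nonzero.
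As ${\rm R}^2\varphi_*=0$, it follows that
${\rm R}^1\varphi_*\omega_{\bar F'}\ne0$.
\end{proof}

\begin{thm}
\label{all}
Assume $l\ge3$.
\begin{enumerate}
\item $\bar F$ is normal in every embedding if and only if
$\omega_j\in\Lambda$ for all $j\in J$, that is, $\cB=\{0\}$.
\item $\bar F$ is Cohen-Macaulay in every smooth embedding if and only if
$(*)$ holds. It is then Cohen-Macaulay in every toroidal or $\Q$-factorial
embedding.
\item $\bar F$ is Cohen-Macaulay in every embedding if and only if $(*)$ holds
and no $2\omega_j$ lies in $\cB$.
\item $\bar F$ is a local complete intersection in every smooth embedding if
and only if $(*)$ holds and $\cB$ is the set of summands of a single weight.
\end{enumerate}
All four conditions are sufficient in any rank, and {\rm(1)} also holds for
$l=2$.
\end{thm}

\begin{proof}
(1) If $\Lambda_J=\Lambda$, then $\Gamma_O=\bar\Gamma_O$ for every $O$.
Suppose that $\Lambda_J\ne\Lambda$ and $l\ge2$. By Lemma \ref{lattice} there
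is a regular dominant $v$, primitive in the dual of $\Lambda_J$, with
$\pr{\omega_j}{v}\ge2$ for all $j$. Take the toroidal embedding whose cone is
the ray through $-v$. The $\nu\in\Lambda_J$ with $\pr{\nu}{v}=-1$ generate
$\Lambda_J$, so one of them lies outside $\Lambda$. It belongs to
$\bar\Gamma_O$. It does not belong to $\Gamma_O$, because $v$ takes values
$\le-2$ on $S_O\setminus\Lambda$. Apply Theorem \ref{normal}.

(2) If $(*)$ holds, then $k[S_O]$ is free over the Cohen-Macaulay ring
$k[\Sigma_O]$, with basis $-\cB$. Apply Lemma \ref{colors} and Theorem
\ref{CM}(3).

Suppose that a class $c$ contains two elements of $\cB$. Then the function
$m(v)=\min_{\mu\in\cB\cap c}\pr{\mu}{v}$ is not linear on the dominant
chamber. So there are $\mu\ne\mu'$ in $\cB\cap c$ and a primitive regular
dominant $w\in X_*(T)$, orthogonal to $\mu-\mu'$, such that $m=\min(\mu,\mu')$
near $w$. As $l\ge3$, there is a part $w,w',e$ of a basis with $w'$ orthogonal
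to $\mu-\mu'$ and $e$ not. For large $n$ put
$$v=nw+e,\qquad v'=nw+w'-e.$$
These are dominant and form part of a basis. They lie in the interiors of
different domains of linearity of $m$, so no element of $\cB\cap c$ attains
the minimum at both. The toroidal embedding with $\cV_O=\{v,v'\}$ is smooth,
and $k[\Sigma_O]$ is a polynomial ring in two variables over a Laurent
polynomial ring. The summand of $k[\Gamma_O]$ of class $-c$ is isomorphic to a
nonprincipal monomial ideal in these two variables. It is not Cohen-Macaulay,
so neither is $\bar F$, by Corollary \ref{cartier}(2).

(3) Necessity follows from (2) and Lemma \ref{flip}. Conversely, assume the
condition. Then all coordinates of all $\mu\in\cB$ are $0$ or $1$. As a module
over $k[\bar\Gamma_O\cap\Lambda]$, the algebra $k[\Gamma_O]$ is isomorphic to
the direct sum, over $\mu\in\cB$, of the spans of the sets
$$\{\lambda\in\Sigma_O:\lambda_i\ge\mu_i\text{ for }i\in K_O\}.$$
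For a small rational $\epsilon>0$, such a set consists of the
$\lambda\in\Lambda$ for which $\lambda-\epsilon\mu$ lies in the dual cone
$\cC_O^\vee$. Its span is thus a conic ideal in the sense of \cite{BG}. It is
isomorphic to a direct summand of the finite extension
$k[\cC_O^\vee\cap(\Lambda+\Z\epsilon\mu)]$, and so it is a maximal
Cohen-Macaulay module by Hochster's theorem. Apply Theorem \ref{CM}(3).

(4) By (2) we may assume $(*)$. Let $X$ be smooth. By Corollary
\ref{cartier}(1) we may consider $X_J$ in place of $\bar F$. Choose local
generators $y_j$ of $\cL_{-\omega_j}$ for $j\in J$. Then $\cK_\emptyset$ is
free over $\cO_X$ on the monomials $y^\mu$, $\mu\in\cB$.

Suppose that $\cB=\{\mu\in P_J^+:\mu_j<n_j\text{ for }j\in J\}$. For each
$j\in J$ there is a relation $y_j^{n_j}=c_jy^{\mu(j)}$, with $c_j\in\cO_X$ and
with $\mu(j)\in\cB$ strictly below $n_j\omega_j$. By induction on $\preceq$,
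these relations reduce every monomial to a multiple of some $y^\mu$,
$\mu\in\cB$. So these $|J|$ equations locally define $X_J$ in
$X\times\mathbb A^{|J|}$.

Conversely, take a smooth embedding with a boundary divisor $X_v$ where $v$ is
regular. The fiber of the finite flat map $X_J\to X$ over a point of $X_v$ is
the spectrum of $k[y_j:j\in J]/(y^\mu:\mu\notin\cB)$. If $X_J$ is a local
complete intersection, this algebra is Gorenstein. Its socle is then spanned
by one monomial, and $\cB$ is the set of summands of the exponent.
\end{proof}

For example, let $G={\rm SO}_{2n}$ with $n\ge3$, and let $F$ be a general
conjugacy class, so that $J=I$. The two half-spin weights lie in $\cB$ and in
the same class. Hence there is a smooth embedding in which $\bar F$ is not
Cohen-Macaulay. In small rank this cannot happen.

\begin{prop}
If $l\le2$, then $\bar F$ is Cohen-Macaulay in every embedding. If $l=1$, it
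is also normal.
\end{prop}

\begin{proof}
If $l=1$ and $\Lambda_J\ne\Lambda$, then a boundary orbit has
$\Gamma_O=-\N\omega_1=\bar\Gamma_O$. Now let $l=2$. By Lemma \ref{colors} it
suffices to show that $k[S_O]$ is Cohen-Macaulay, and this is clear under
$(*)$. Condition $(*)$ holds if at most one $\omega_j$, $j\in J$, lies outside
$\Lambda$. It also holds for ${\rm PGL}_3$ and
${\rm PGL}_2\times{\rm PGL}_2$. This leaves $G={\rm SO}_4$ with $J=I$.

Here $S$ is the disjoint union of $\Sigma$ and
$S'=(\Sigma-\omega_1)\cup(\Sigma-\omega_2)$. We claim that $-\lambda\in S'$
whenever $\lambda_1+\lambda_2$ is odd and
$\pr{\lambda}{v}\ge\min_i\pr{\omega_i}{v}$ for all $v\in\cV$. Granting this,
$k[S']$ is a divisorial module on a normal surface, and so it is
Cohen-Macaulay.

The claim is clear if one $\omega_i$ attains all the minima. Otherwise
$\cV=\{v,v'\}$ with $v=r\alpha_1^\vee+s\alpha_2^\vee$,
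$v'=r'\alpha_1^\vee+s'\alpha_2^\vee$, $r<s$ and $r'>s'$. The assumptions read
$$r(\lambda_1+\lambda_2)+(s-r)\lambda_2\ge r,\qquad
s'(\lambda_1+\lambda_2)+(r'-s')\lambda_1\ge s'.$$
They force $\lambda_1+\lambda_2\ge1$, and by symmetry we may assume
$\lambda_1\ge1$. Then $\pr{\lambda}{v'}\ge r'$, so
$-\lambda\in\Sigma-\omega_1$.
\end{proof}

\section{Consequences for groups of adjoint type}

In this section $G$ is simple of adjoint type, so $\Lambda=Q$. We use the
tables of \cite{Bou}, and the fact that a minuscule weight is the least
dominant weight in its class modulo $Q$.

\subsection{The wonderful compactification}

The wonderful compactification $\bm X$ has one closed orbit $O$. Here $K_O$ is
empty and $\cV_O$ consists of the fundamental coweights. So $-\Gamma_O$ is
generated by the simple roots and the $\omega_j$, $j\in J$.

\begin{thm}
\label{wonderful}
Let $\bar F$ be the closure of $F$ in $\bm X$.
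\begin{enumerate}
\item $\bar F$ is normal if and only if either $\omega_j\in Q$ for all
$j\in J$, or $G$ has type $\mathsf A_1$ or $\mathsf A_2$ and $J=I$.
\item $\bar F$ is Cohen-Macaulay if and only if $(*)$ holds.
\item Outside type $\mathsf A$, condition $(*)$ fails exactly when $G$ has
type $\mathsf D_n$ with $n$ odd, and $J$ contains $n-1$ and $n$ but no odd
$j\le n-2$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) We have $\Gamma_O=\bar\Gamma_O$ if and only if each class in $\Lambda_J/Q$
contains an element of $P_J^+$ whose coefficients on the simple roots are all
less than $1$. This holds in the listed cases. Conversely, assume that it
holds and that $\Lambda_J\ne Q$. Then some $\omega_j$, $j\in J$, has all
coefficients less than $1$. By the tables, $G$ has type $\mathsf A_n$ and
$j\in\{1,n\}$. So $\Lambda_J=P$, and in the class of $\omega_i$ the required
element can only be $\omega_i$. Hence $J=I$ and $n\le2$.

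(2) Over the polynomial ring $k[\Sigma_O]$, the graded module $k[\Gamma_O]$
has rank $|\Lambda_J/Q|$ and is minimally generated by $-\cB$. It is
Cohen-Macaulay if and only if it is free. Apply Corollary \ref{cartier}(2).

(3) Recall that elements of $\cB$ have no nonzero summand in $Q$. If $P=Q$,
then $\cB=\{0\}$. In types $\mathsf B_n$, $\mathsf C_n$ and $\mathsf E_7$ we
have $|P/Q|=2$, and the fundamental weights outside $Q$ form a chain. So $\cB$
consists of $0$ and at most one fundamental weight.

In type $\mathsf E_6$ the possible elements of $\cB$ in the class of
$\omega_1$ form the chain
$$\omega_1\prec\omega_5\prec2\omega_6\prec\omega_3+\omega_6\prec2\omega_3 ,$$
and the other nonzero class is symmetric to this one.

In type $\mathsf D_n$ the $\omega_j$ with $j\le n-2$ even lie in $Q$. Those
with $j\le n-2$ odd form an increasing chain in the class of $\omega_1$, and
they lie below every sum of two half-spin weights in that class. Suppose that
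$J$ contains such an odd index, and let $j$ be the least one. According as $J$
contributes no half-spin weight, exactly one $\omega$, or both, $\cB$ is
$$\{0,\omega_j\},\qquad\{0,\omega_j,\omega,\omega+\omega_j\},\qquad
\{0,\omega_j,\omega_{n-1},\omega_n\},$$
and $(*)$ holds. Suppose that $J$ contains no such index. For $n$ even, $\cB$
consists of the sums of distinct half-spin weights indexed by $J$, and $(*)$
holds. For $n$ odd, the three cases give
$$\{0\},\qquad\{0,\omega,2\omega,3\omega\},\qquad
\{0,\omega_{n-1},\omega_n,2\omega_{n-1},2\omega_n\},$$
and only the last one violates $(*)$.
\end{proof}

\subsection{The unipotent variety}

Let $p\ge0$ be the characteristic of $k$. For the unipotent variety
$\mathcal U$, the set $J$ consists of the $i$ such that the dimension
$\chi_i(e)$ is nonzero in $k$.

\begin{thm}
\label{unipotent}
Let $G$ be simple of adjoint type.
\begin{enumerate}
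\item If $|P/Q|$ is $1$ or a power of $p$, then $\bar{\mathcal U}$ is normal
in every embedding. Otherwise its closure in $\bm X$ is normal exactly in
types $\mathsf A_1$ and $\mathsf A_2$.
\item $\bar{\mathcal U}$ is Cohen-Macaulay in every embedding, apart from the
following cases with $p>0$, in which its closure in $\bm X$ is not
Cohen-Macaulay:
\begin{enumerate}
\item $G={\rm PGL}_n$, and $p$ divides $\binom mi$ for some $0<i<m$, where $m$
is the part of $n$ prime to $p$;
\item $G$ has type $\mathsf D_n$, $p$ is odd, and $n$ is a power of $p$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
(1) For $\omega_j\notin Q$ the dimensions are as follows: $\binom nj$ in type
$\mathsf A_{n-1}$; $2^n$ in type $\mathsf B_n$;
$\binom{2n}j-\binom{2n}{j-2}$ with $j$ odd in type $\mathsf C_n$; $2^{n-1}$
and $\binom{2n}j$ with $j$ odd in type $\mathsf D_n$; $27$ and $351$ in type
$\mathsf E_6$; $56$, $912$ and $27664$ in type $\mathsf E_7$. If $|P/Q|$ is a
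power of $p$, all of them vanish in $k$, and Theorem \ref{all}(1) applies.

Otherwise $\Gs(k)$ has a central element $\zeta\ne e$. It is not unipotent, so
$\chi_j(\zeta)=\omega_j(\zeta)\chi_j(e)$ differs from $\chi_j(e)$ for some
$j$. Then $j\in J$ and $\omega_j\notin Q$. In types $\mathsf A_1$ and
$\mathsf A_2$ we then have $J=I$. Apply Theorem \ref{wonderful}(1).

(2) By Theorems \ref{all}(3) and \ref{wonderful}(2), we must show that $(*)$
fails in the listed cases, and that in all other cases $(*)$ holds and no
$2\omega_j$ lies in $\cB$. Outside type $\mathsf A$ we use the description of
$\cB$ just obtained, which settles the cases with $|P/Q|\le2$. In type
$\mathsf E_6$ the set $J$ is stable under the diagram automorphism. So the
$\omega_j$, $j\in J$, meet both nonzero classes or neither, and no $2\omega_j$
lies in $\cB$.

In type $\mathsf D_n$ the cases $p=2$ and $n$ even are covered above, and for
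$p=0$ we have $J=I$. Let $p$ and $n$ be odd. Then $J$ contains $n-1$ and $n$.
By Lucas' theorem, the least $j>0$ with $\binom{2n}j\ne0$ in $k$ is the
largest power of $p$ dividing $n$. This number is odd, and it is at most $n-2$
unless $n$ is a power of $p$.

Finally let $G={\rm PGL}_n$ and write $n=dm$, with $d=1$ if $p=0$. By Lucas'
theorem, $J$ consists of the $di$ with $0<i<m$ and $\binom mi\ne0$ in $k$. If
all such $di$ occur, then $\cB$ consists of $0$ and the minuscule weights
$\omega_{di}$, as required. Otherwise let $c<n$ be the largest positive
multiple of $d$ outside $J$. As $d$ and $n-d$ lie in $J$, the weights
$$\omega_{c+d}+\omega_{n-d}\qquad\text{and}\qquad(c/d)\,\omega_d$$
both belong to $P_J^+\cap(\omega_c+Q)$. The first has coefficient $(n-c)/n$ on
$\alpha_1$, and the second has coefficient $c/n$ on $\alpha_{n-1}$. For any
weight, the sum of its coefficients on $\alpha_1$ and $\alpha_{n-1}$ is the
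sum of its coordinates. So a least element of $P_J^+\cap(\omega_c+Q)$ would
have sum of coordinates at most $1$, and would equal $\omega_c$. Since
$c\notin J$, condition $(*)$ fails.
\end{proof}

The smallest exception in (2) is ${\rm PGL}_4$ in characteristic $3$.

\begin{thebibliography}{Rit2}

\bibitem[Bou]{Bou} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Ch. IV--VI,
Hermann, 1968.

\bibitem[BK]{BK} M. Brion and S. Kumar, \emph{Frobenius splitting methods in
geometry and representation theory}, Birkh\"auser, 2005.

\bibitem[BG]{BG} W. Bruns and J. Gubeladze, \emph{Divisorial linear algebra of
normal semigroup rings}, Algebr. Represent. Theory 6 (2003).

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen-Macaulay rings},
Cambridge University Press, 1993.

\bibitem[C]{C} S. Cotner, \emph{Central isogenies and conjugacy classes in
reductive groups}, arXiv:2607.00088.

\bibitem[D1]{D1} S. Donkin, \emph{On Schur algebras and related algebras I},
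J. Algebra 104 (1986).

\bibitem[D2]{D2} S. Donkin, \emph{On conjugating representations and adjoint
representations of semisimple groups}, Invent. Math. 91 (1988).

\bibitem[Gr]{Gr} F. Grosshans, \emph{Contractions of the actions of reductive
algebraic groups in arbitrary characteristic}, Invent. Math. 107 (1992).

\bibitem[He]{He} X. He, \emph{Unipotent variety in the group
compactification}, arXiv:math/0410199.

\bibitem[HT]{HT} X. He and J. F. Thomsen, \emph{Closures of Steinberg fibers in
twisted wonderful compactifications}, Transform. Groups 11 (2006), 427--438.

\bibitem[Ja]{Ja} J. C. Jantzen, \emph{Representations of algebraic groups},
2nd ed., Amer. Math. Soc., 2003.

\bibitem[Kn]{Kn} F. Knop, \emph{The Luna-Vust theory of spherical embeddings},
Proceedings of the Hyderabad Conference on Algebraic Groups, 1991.

\bibitem[LT]{LT} T. H. Lynderup and J. F. Thomsen, \emph{On compactifications
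of the Steinberg zero-fiber}, arXiv:math/0506348.

\bibitem[Ri]{Ri} R. W. Richardson, \emph{The conjugating representation of a
semisimple group}, Invent. Math. 54 (1979).

\bibitem[Rit1]{Rit1} A. Rittatore, \emph{Algebraic monoids and group
embeddings}, Transform. Groups 3 (1998).

\bibitem[Rit2]{Rit2} A. Rittatore, \emph{Reductive embeddings are
Cohen-Macaulay}, Proc. Amer. Math. Soc. 131 (2003).

\bibitem[St]{St} R. Steinberg, \emph{Regular elements of semisimple algebraic
groups}, Publ. Math. IH\'ES 25 (1965).

\bibitem[T]{T} J. F. Thomsen, \emph{Frobenius splitting of equivariant closures
of regular conjugacy classes}, arXiv:math/0502114.

\bibitem[Tim]{Tim} D. A. Timashev, \emph{Homogeneous spaces and equivariant
embeddings}, Springer, 2011.

\bibitem[XZ]{XZ} L. Xiao and X. Zhu, \emph{On vector-valued twisted conjugation
invariant functions on a group}, arXiv:1802.05299.

\end{thebibliography}

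\end{document}
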